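# Planted Cliques below the Square-Root Threshold: Faster Recovery in Graphs and Hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the time needed to recover a planted clique of size $n^\alpha$, $0<\alpha<1/2$, in a random graph or uniform hypergraph on $n$ vertices. No polynomial-time algorithm is expected in this regime. The fastest method known to us guesses a small part of the clique and inspects its common neighborhood. For graphs it takes time $n^{(1/2-\alpha+o(1))\log_2 n}$.

We show that this method is not optimal for any $\alpha\in(0,1/2)$. For graphs, we lower the constant $1/2-\alpha$ by an explicit positive amount, which is of order $\alpha^2$ for small $\alpha$ and a fixed fraction of $1/2-\alpha$ near $\alpha=1/2$. We also lower the leading constant for hypergraphs of every uniformity. Our algorithm guesses fewer vertices and compensates with a signed subgraph count on $\Theta(\log n)$ vertices in the graph case. Rectangular matrix multiplication evaluates this count for a whole batch of guesses at essentially no extra cost.

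## 1. Introduction

The planted clique problem is a standard source of average-case hardness. It underlies computational lower bounds for sparse PCA (Berthet and Rigollet, 2013) and submatrix detection (Ma and Wu, 2015), as well as constructions of public-key encryption (Ghosal et al., 2025). Its hypergraph version plays the same role for tensor data (Zhang and Xia, 2018; Brennan and Bresler, 2020). Both versions can be solved in quasipolynomial time, so the hardness they provide is measured by the exponent of that running time. Manurangsi, Rubinstein and Schramm (2021) conjectured that the time for graphs is $n^{\Omega(\log n)}$. They noted that an analogue of the strong exponential time hypothesis would have to specify the constant.

There is a natural candidate for this constant. Alon, Krivelevich and Sudakov (1998) observed that one can guess a set of clique vertices, called a *seed*, and pass to its common neighborhood, where the clique is relatively larger. For cliques of size $n^\alpha$, sampling the seeds at random and discarding those that are not cliques gives the constant $1/2-\alpha$. We call this method *seed search*. To our knowledge, no smaller constant has been obtained for any fixed $\alpha<1/2$.

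The purpose of this paper is to decide whether seed search is optimal. We show that it is not, for every polynomial clique size below $\sqrt n$ and every uniformity.

### 1.1 Problem Formulations

Fix $d\ge2$ and a set $K\subseteq[n]$ of size $k$. Let $\mathcal G_d(n,K)$ be the law of the $d$-uniform hypergraph in which every $d$-subset of $K$ is an edge, and every other $d$-subset of $[n]$ is an edge independently with probability $1/2$. Vertices of $K$ are called *planted*. We work in the regime

$$n\to\infty,\qquad k=n^{\alpha+o(1)},\qquad d\ge 2\text{ and }\alpha\in(0,1/2)\text{ fixed}.\tag{A}$$

An algorithm receives $G$ and $k$ and may use random bits. We consider two tasks.

- **Recovery.** Given $G\sim\mathcal G_d(n,K)$, output $K$ with probability $1-o(1)$, uniformly in $K$.
- **Detection.** Distinguish $\mathcal G_d(n,K)$ from $\mathcal G_d(n,\varnothing)$ with both error probabilities tending to zero.

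Our algorithms output only verified $k$-cliques, and their time bounds hold on every input. Since $\mathcal G_d(n,\varnothing)$ contains no $k$-clique with probability $1-o(1)$, each recovery result also solves detection.

### 1.2 Main Results

Put
$$L=\log_2n,\qquad \ell=\big((d-1)!\,L\big)^{1/(d-1)},\qquad \Lambda=\ell L,\qquad \tau=1-2\alpha .$$
Seed search takes time $2^{(e_d(\alpha)+o(1))\Lambda}$, where
$$e_d(\alpha)=\tau^{1/(d-1)}\Big(1-\alpha-\frac{\tau}{d}\Big).$$
For graphs, $\Lambda=L^2$ and $e_2(\alpha)=1/2-\alpha$.

**Theorem 1 (Informal: Graphs).** *For every $\alpha\in(0,1/2)$ there is an explicit $\Delta>0$ such that a planted clique of size $n^\alpha$ can be recovered in time $n^{(1/2-\alpha-\Delta)\log_2n}$.*

**Theorem 2 (Informal: Hypergraphs).** *For every $d\ge3$ and $\alpha\in(0,1/2)$, a planted clique of size $n^\alpha$ can be recovered in time $2^{(1-c\alpha^2/d)\,e_d(\alpha)\Lambda}$, where $c>0$ is an absolute constant.*

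The size of the gain depends on a number $\rho$ such that an $M\times M^\rho$ matrix and an $M^\rho\times M$ matrix can be multiplied in time $M^{2+o(1)}$. Any $\rho>0$ suffices for both theorems. Table 1 uses the value $\rho=0.32$ and the recently announced value $\rho=1/2$ (see Section 2).

| $\alpha$ | Seed search | This paper, $\rho=0.32$ | This paper, $\rho=1/2$ |
|---|---|---|---|
| any $\alpha\le0.46$ | $\frac12-\alpha$ | $\frac12-\alpha-\frac{\alpha^2}{625}$ | $\frac12-\alpha-\frac{\alpha^2}{256}$ |
| $0.25$ | $0.25$ | $0.24990$ | $0.24976$ |
| $0.40$ | $0.10$ | $0.09975$ | $0.09938$ |
| $0.49$ | $0.01$ | $0.00972$ | $0.00952$ |

*Table 1. The constant $E$ in the running time $n^{E\log_2n}$ for graphs, rounded up.*

### 1.3 Comparison with Seed Search and Our Contributions

**(Running time)** The gain in the constant is small, but the saving in time is $2^{\Omega(\Lambda)}$, which is superpolynomial. A strong planted clique hypothesis with the constant of seed search is therefore false for every $\alpha$ and $d$. The usual hardness conjectures are not affected.

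**(Algorithms)** Seed search keeps adding vertices to the seed until a polynomial-time test succeeds on the common neighborhood. We stop earlier and use a test that takes quasipolynomial time for a single seed. We split the last part of the seed into two halves $A$ and $B$. The test statistic is then an inner product between a vector that depends on $A$ and a vector that depends on $B$. One thin matrix product evaluates it for all pairs $(A,B)$ in about the time needed to list these pairs.

**(Loss of pruning)** Below $\sqrt n$, the constant $e_d(\alpha)$ relies on discarding seeds that are not cliques. A dense matrix product cannot skip the pairs $(A,B)$ whose union is not a clique, so batching the whole seed loses more than it gains unless $\alpha$ is close to $1/2$. We therefore enumerate most of the seed with pruning and batch only a short final portion. The gain is linear in the length of that portion, while the loss is quadratic.

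**(Proof techniques)** Our statistic has a product form whose second moment can be bounded in a few lines, uniformly in the edge density and the number of vertices. This uniformity lets us treat hypergraphs through an auxiliary graph whose density tends to zero.

### 1.4 Related Literature

The planted clique problem goes back to Jerrum (1992) and Kučera (1995). Cliques of size $\Omega(\sqrt n)$ can be found in polynomial time (Alon, Krivelevich and Sudakov, 1998; Dekel, Gurel-Gurevich and Peres, 2014; Deshpande and Montanari, 2015). Our last step uses Kučera's degree test. As in Dekel et al., we use separate sets of vertices to keep the stages independent.

The closest work is that of Kunisky and Mao (2026), who ask for the best polynomial exponent when $k=\lambda\sqrt n$ with $\lambda$ constant. They combine signed subgraph counts with random seeds, and they use rectangular matrix multiplication to process many seeds at once. Their exponent $\log_2(1/\lambda)+0.978$ improves the additive term of seed search and has the same leading term. In their seeded algorithm, the seeds form one dimension of the product, and the subgraphs counted are trees. In ours, the seeds form both outer dimensions, and the inner dimension ranges over the vertex tuples of dense subgraphs.

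Splitting a clique into tuples that index matrices is due to Nešetřil and Poljak (1985). Evaluating a low-rank function on all pairs by one rectangular product is a known technique; see Williams (2014) and Valiant (2015). Signed subgraph counts are the basic statistics of the low-degree method (Hopkins and Steurer, 2017). Passing from a hypergraph to a graph by fixing $d-2$ vertices is also standard.

On the side of lower bounds, Barak et al. (2019) show that the sum-of-squares hierarchy needs degree $\Omega(\log n)$ in regime (A) for graphs. For cliques of constant size, the average-case exponent of constant-depth circuits is known to leading order (Rossman, 2008; Amano, 2010). Luo and Zhang (2020) list open questions on the complexity of the hypergraph problem.

### 1.5 Organization

Section 2 fixes notation. Section 3 presents the algorithms and their guarantees, which are proved in Section 4. Section 5 discusses what remains open. The Supplement proves three technical lemmas.

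## 2. Notation and Definitions

Logarithms are in base 2, and "w.h.p." means with probability $1-o(1)$. We write $\binom Sj$ for the family of $j$-subsets of $S$. A set or tuple of vertices is a *clique* if all its $d$-subsets are edges. Define
$$g(x)=(1-\alpha)x-x^d/d,$$
so that $e_d(\alpha)=g(\tau^{1/(d-1)})$.

**Matrix multiplication.** Call $\rho\in(0,1]$ *admissible* if the rectangular exponent $\omega(1,\rho,1)$ over $\mathbb Q$ equals $2$. In that case, for every $\xi>0$, an $M\times D$ and a $D\times M$ matrix with $D\le M^\rho$ and $B$-bit integer entries can be multiplied in time $M^{2+\xi}\operatorname{poly}(B,\log M)$. The bit bound follows by applying a fixed bilinear identity recursively, with denominators cleared.

The value $0.17$ is admissible by Coppersmith (1982), and $0.32$ by Vassilevska Williams et al. (2024). The preprints of Uznański (2026) and Amanov, van den Berg and Zuiddam (2026), which build on OpenAI (2026), show that $1/2$ is admissible. Apart from standard tail bounds, this is the only outside result we use.

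**Random labels.** Given integers $s,H,Y\ge0$, we place each vertex independently in at most one of the following sets. It goes to each of the *pools* $P_1,\dots,P_{s+2H}$ with probability $L^2/k$. It goes to each of the *parts* $V_0,\dots,V_Y$ with probability $1/(2(Y+1))$. We always have $s,H,Y=O(L)$, so these probabilities sum to less than one for large $n$.

**Capped listing.** To list the cliques in a product $Q_1\times\dots\times Q_j$ of disjoint sets *with cap $M$*, we extend the cliques of $Q_1\times\dots\times Q_{i-1}$ to $Q_i$ for $i=1,\dots,j$. We abort if any level has more than $M$ members. This takes time $n^{O(1)}M$.

**Links.** For a set $S$ of $s\ge d-2$ vertices, let
$$W_S=\Big\{v\notin S:\ R\cup\{v\}\in G\text{ for all }R\in\tbinom S{d-1}\Big\}.$$
Let $\Gamma_S$ be the graph on $[n]\setminus S$ in which $v$ and $v'$ are adjacent if $R\cup\{v,v'\}\in G$ for all $R\in\binom S{d-2}$. Put
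$$b=\tbinom s{d-2},\qquad p=2^{-b}\le 1/2 .$$
For $d=2$, $W_S$ is the common neighborhood of $S$, $\Gamma_S$ is an induced subgraph of $G$, and $p=1/2$.

Now let $S$ be a fixed subset of $K$. Then $K\setminus S$ lies in $W_S$ and is a clique of $\Gamma_S$. Each unplanted vertex lies in $W_S$ with probability $2^{-\binom s{d-1}}$. Each pair not inside $K$ is an edge of $\Gamma_S$ with probability $p$. These events involve disjoint sets of hyperedges, so **they are mutually independent**.

## 3. Planted Clique Recovery: Algorithms and Guarantees

We first record the guarantee of seed search and then present the faster algorithm. Both end with the following polynomial-time subroutine.

> **Algorithm 1 (Completion).** Input: $G$, $k$, a graph $\Gamma$ and a vertex set $T$.
> 1. Sort $T$ by decreasing degree in the induced graph $\Gamma[T]$.
> 2. For every initial segment $R$ with $|R|\ge d-1$, form
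> $$\widehat K=R\cup\Big\{v\notin R:\ e\cup\{v\}\in G\text{ for all }e\in\tbinom R{d-1}\Big\}.$$
> 3. If some $\widehat K$ is a clique of $G$ of size $k$, output it and halt the whole computation.

### 3.1 Seed Search: The Benchmark

> **Algorithm 2 (Seed Search).** Parameters: $\sigma,\xi>0$.
> 1. Draw random labels with $s=\lceil\sigma\ell\rceil$ and $H=Y=0$.
> 2. List the cliques of $G$ in $P_1\times\dots\times P_s$ with cap $M_0=2^{(g(\sigma)+\xi)\Lambda}$.
> 3. For each listed $S$, run Algorithm 1 on $\Gamma_S$ with $T=V_0\cap W_S$.

The next statement is folklore. We include it to make the comparison precise.

**Proposition 1 (Guarantee of Seed Search).** *Under (A), for every $\eta>0$ there are parameters for which Algorithm 2 recovers $K$ w.h.p. in time $2^{(e_d(\alpha)+\eta)\Lambda}$.*

### 3.2 Batched Search: A Smaller Exponent

Fix an admissible $\rho$. The algorithm has three positive parameters $(w,h,y)$. They measure how early the pruned enumeration stops, the size of each batched half of the seed, and the size of the subgraphs counted. Put
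$$u=2\alpha+w,\qquad \nu=(u-\alpha)h-h^2/2 .$$
We call $(w,h,y)$ *feasible* if
$$u<1,\qquad h<u-\alpha,\qquad w<2h+y/2,\qquad uy\le\rho\nu.\tag{1}$$
The third condition makes the statistic succeed. The fourth makes the matrix product thin. For a feasible triple and a tolerance $\xi>0$, set
$$\sigma=(1-u)^{1/(d-1)},\qquad s=\lceil\sigma\ell\rceil,\qquad H=\lceil hL/b\rceil,\qquad Y=\lceil yL/b\rceil,$$
$$M_0=2^{(g(\sigma)+\xi)\Lambda},\qquad M=\big\lceil 2^{(\nu+\xi)L^2/b}\big\rceil .$$

For a tuple $(c_0,\dots,c_Y)$ of distinct vertices of a graph $\Gamma$, define the integer weight
$$f(c_0,\dots,c_Y)=\prod_{j=1}^Y\Big(p^{-j}\,\mathbf 1\{c_j\text{ is adjacent to all of }c_0,\dots,c_{j-1}\}-1\Big).\tag{2}$$
For tuples $A$ and $c$, write $A\sim c$ if every vertex of $A$ is adjacent to every vertex of $c$.

> **Algorithm 3 (Batched Search).**
> 1. Draw random labels with parameters $s,H,Y$.
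> 2. List the cliques of $G$ in $P_1\times\dots\times P_s$ with cap $M_0$.
> 3. For each listed $S$, do the following, with adjacency taken in $\Gamma_S$.
>
>    (a) With cap $M$, list the cliques $\mathcal A$ in $\prod_{i=s+1}^{s+H}(P_i\cap W_S)$ and the cliques $\mathcal B$ in $\prod_{i=s+H+1}^{s+2H}(P_i\cap W_S)$. Let $\mathcal C=\prod_{j=1}^Y(V_j\cap W_S)$. Skip $S$ if a listing aborts or if $|\mathcal C|>M^\rho$.
>
>    (b) For each $v\in V_0\cap W_S$, multiply the $\mathcal A\times\mathcal C$ matrix with entries $\mathbf 1\{A\sim c\}f(v,c)$ by the $\mathcal C\times\mathcal B$ matrix with entries $\mathbf 1\{B\sim c\}$. Denote the $(A,B)$ entry of the product by $\Psi_{A,B}(v)$.
>
>    (c) For each $(A,B)\in\mathcal A\times\mathcal B$, sort the common neighbors of $A\cup B$ in $V_0\cap W_S$ by decreasing $\Psi_{A,B}$. Run Algorithm 1 on $\Gamma_S$ with each initial segment as $T$.

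**Theorem 3 (Guarantee of Batched Search).** *Assume (A), let $(w,h,y)$ be feasible, and put*
$$\Phi=g(\sigma)+\frac{2\nu}{(d-1)\sigma^{d-2}} .$$
*For every $\eta>0$ there is $\xi>0$ such that Algorithm 3 recovers $K$ w.h.p. and, for large $n$, runs in time at most $2^{(\Phi+\eta)\Lambda}$.*

Choosing the parameters gives the formal versions of Theorems 1 and 2.

**Theorem 4 (Recovery in Graphs).** *Assume (A) with $d=2$, and let $\rho$ be admissible. Put*
$$h_*=\min\Big\{\frac{\rho\alpha}{8},\ \frac{4(1-2\alpha)}{8+\rho}\Big\},\qquad \Delta=h_*\Big(\frac{\rho\alpha}4-h_*\Big)>0 .$$
*Then $K$ can be recovered w.h.p. in time at most $n^{(1/2-\alpha-\Delta)\log_2n}$ for large $n$.*

**Theorem 5 (Recovery in Hypergraphs).** *Assume (A) with $d\ge3$, and let $\rho$ be admissible. Then $K$ can be recovered w.h.p. in time at most $2^{E\Lambda}$ for large $n$, where*
$$E=e_d(\alpha)-\frac{\rho^2\alpha^2\,\tau^{1/(d-1)}}{640\,(d-1)}\ \le\ \Big(1-\frac{\rho^2\alpha^2}{640\,(d-1)}\Big)e_d(\alpha).$$

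**Remark 1.** In Theorem 4, $\Delta=\rho^2\alpha^2/64$ whenever $h_*=\rho\alpha/8$. As $\alpha\uparrow1/2$, the relative gain $\Delta/(1/2-\alpha)$ tends to $\rho/(8+\rho)$.

## 4. Proofs of the Running Time Bounds

We first explain the idea for graphs. Near the end of seed search, the common neighborhood has about $n^{2\alpha}$ vertices. One more seed vertex multiplies the number of seeds by about $n^\alpha$ and halves the neighborhood. Lemma 2 below shows that the weight (2) does the work of $Y/2$ seed vertices. It requires an inner dimension of about $n^{2\alpha Y}$, while each outer dimension is about $n^{\alpha H}$. The product is therefore thin for $Y$ up to about $\rho H/2$, and this saves a factor of about $n^{\alpha\rho H/4}$. Listing non-adjacent pairs $(A,B)$ costs a factor $2^{H^2}$. The saving dominates when $H$ is a small multiple of $\alpha L$.

The proof uses three lemmas, which are proved in the Supplement.

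**Lemma 1 (Size of Seed Lists).** *Consider a $d$-uniform hypergraph in which $K$ is a clique and every other $d$-set is an edge independently with probability $p$. Let $Q_1,\dots,Q_s$ be disjoint sets with $|Q_i|\le r$ and $|Q_i\cap K|\le q$, where $q\ge1$. Suppose $r\,p^{\binom{s-1}{d-1}}\ge1$. Then for every $j\le s$, the expected number of cliques in $Q_1\times\dots\times Q_j$ is at most $(2qr)^s\,p^{\binom sd}$.*

**Lemma 2 (Second Moment of the Score).** *Consider a graph in which $K$ is a clique and every other pair is an edge independently with probability $p\le1/2$. Let $U_0,\dots,U_Y$ be disjoint sets, $Y\ge1$, with $\kappa_j=|U_j\cap K|\ge1$ and $m_j=|U_j\setminus K|$. Define*
$$\Psi(v)=\sum_{c\in U_1\times\dots\times U_Y}f(v,c),\qquad \mu=\prod_{j=1}^Y(p^{-j}-1)\kappa_j,\qquad x=p^{Y/2}\max_{0\le j\le Y}\frac{m_j}{\kappa_j^2}.$$
*If $Yx\le1$, then*
$$\mathbb E(\Psi(v)-\mu)^2\le32\,Yx\,\mu^2\quad(v\in U_0\cap K),\qquad \mathbb E\,\Psi(v)^2\le44\,p^{Y/2}\mu^2\quad(v\in U_0\setminus K).$$

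**Lemma 3 (Completion).** *Assume (A).*

(i) *W.h.p., $K$ is the only clique of $G$ of size $k$.*

(ii) *Fix $S\subseteq K$ with $|S|\ge d-2$, a set $V_0$ disjoint from $S$ with $\kappa_0=|V_0\cap K|=n^{\alpha+o(1)}$, and a constant $\delta>0$. Let $T\subseteq V_0$ be a random set that is independent of $\Gamma_S[V_0]$. Suppose that w.h.p.*
$$|T\cap K|\ge(1-n^{-\delta})\kappa_0,\qquad |T\setminus K|\le n^{-\delta}\kappa_0^2 .\tag{3}$$
*Then Algorithm 1, run on $\Gamma_S$ and $T$, outputs $K$ w.h.p.*

### 4.1 Proof of Theorem 3

Since $\ell\to\infty$ and $\sigma>0$ is fixed,
$$\tbinom s{d-1}=(1-u+o(1))L,\qquad \tbinom sd=\Big(\frac{\sigma^d}{d}+o(1)\Big)\Lambda,\qquad \frac{L^2}{b}=\frac{(1+o(1))\Lambda}{(d-1)\sigma^{d-2}} .\tag{4}$$
In particular $b=o(L)$. Hence $Hb=(h+o(1))L$ and $Yb=(y+o(1))L$, and $s,H,Y=O(L)$.

By Lemma 3(i), w.h.p. the algorithm cannot output a wrong set. It is thus enough to follow one planted choice of $(S,A,B)$.

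**Step 1 (Labels).** By the Chernoff bound and a union bound over $O(L)$ sets, the following hold w.h.p.

- Every pool has at most $r_0=2L^2n/k=n^{1-\alpha+o(1)}$ vertices.
- Every pool has between $1$ and $2L^2$ planted vertices.
- Every part $V_j$ has $\kappa_j\ge k/(4(Y+1))$ planted vertices, so $\kappa_j=n^{\alpha+o(1)}$.

We condition on such labels and take the smallest planted vertex in each pool. The first $s$ of these form $S^*$, the next $H$ form $A^*$, and the last $H$ form $B^*$. These tuples do not depend on $G$. Write $W=W_{S^*}$ and $\Gamma=\Gamma_{S^*}$.

**Step 2 (The caps are not reached).** Apply Lemma 1 to $P_1,\dots,P_s$ with density $1/2$, $r=r_0$ and $q=2L^2$. Its hypothesis holds by (4), because $1-u<1-\alpha$. Every level has expected size at most
$$(4L^2r_0)^s\,2^{-\binom sd}=2^{(g(\sigma)+o(1))\Lambda}.$$
By Markov's inequality and a union bound over the levels, w.h.p. the listing in line 2 does not abort. It then contains $S^*$.

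Next consider the $O(L)$ remaining pools and parts. By Markov's inequality, w.h.p. none of them has more than $L^2$ times the expected number of unplanted vertices in $W$. On this event,
$$|P_i\cap W|\le r_1:=2L^2+L^2r_0\,2^{-\binom s{d-1}}=n^{u-\alpha+o(1)}\quad(i>s),$$
$$|V_j\cap W|\le k+L^2n\,2^{-\binom s{d-1}}=n^{u+o(1)}.$$
Therefore $|\mathcal C|\le2^{(uy+o(1))L^2/b}\le M^\rho$ for large $n$, by the last condition in (1).

Condition on $W$, and apply Lemma 1 to the graph $\Gamma$ with density $p$, $r=r_1$ and $q=2L^2$. Its hypothesis $r_1p^{H-1}\ge1$ follows from $h<u-\alpha$. Every level in the listing of $\mathcal A$ or $\mathcal B$ has expected size at most
$$(4L^2r_1)^H\,p^{\binom H2}=2^{(\nu+o(1))L^2/b}.$$
So w.h.p. $S^*$ is not skipped, $A^*\in\mathcal A$, and $B^*\in\mathcal B$.

**Step 3 (The scores isolate a small set).** Let $U_j$ be the set of vertices of $V_j\cap W$ that are adjacent in $\Gamma$ to all of $A^*\cup B^*$. It contains $V_j\cap K$. An unplanted vertex of $V_j$ lies in $U_j$ with probability $2^{-\binom s{d-1}}p^{2H}$. By Markov's inequality, w.h.p.
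$$m_j=|U_j\setminus K|\le L^2n\,2^{-\binom s{d-1}}p^{2H}=n^{u-2h+o(1)}\qquad(0\le j\le Y).$$
Condition on sets $U_j$ that satisfy this bound. The edges of $\Gamma$ among the parts are independent of these sets. By the definition of the matrix product,
$$\Psi_{A^*,B^*}(v)=\sum_{c\in U_1\times\dots\times U_Y}f(v,c),$$
which is the score of Lemma 2.

Put $\delta=(2h+y/2-w)/4$, which is positive by (1). Since $p^{Y/2}=n^{-y/2+o(1)}$, for large $n$ we have
$$x\le n^{u-2h-y/2-2\alpha+o(1)}\le n^{-3\delta}.$$
In particular $Yx\le1$. Let
$$T=\{v\in U_0:\Psi_{A^*,B^*}(v)\ge\mu/2\}.$$
By Lemma 2 and Chebyshev's inequality,
$$\mathbb E\,|(U_0\cap K)\setminus T|\le128\,Yx\,\kappa_0,\qquad \mathbb E\,|T\setminus K|\le176\,p^{Y/2}m_0\le176\,x\,\kappa_0^2 .$$
Markov's inequality now shows that (3) fails with probability $O(Ln^{-2\delta})$.

**Step 4 (Completion).** The set $T$ is an initial segment in line 3(c), so the algorithm tries it without knowing $\mu$. It is determined by $W$, the edges of $\Gamma$ between $A^*\cup B^*$ and the parts, and the edges of $\Gamma$ between different parts. Hence $T$ is independent of $\Gamma[V_0]$. By Lemma 3(ii), the algorithm outputs $K$ w.h.p.

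**Step 5 (Running time).** At most $M_0$ sets $S$ are processed. For each of them, the listings and the construction of the matrices take time $n^{O(1)}M^2$. There are at most $n$ matrix products. Their entries have $O(L^2)$ bits, since $|f|\le p^{-\binom{Y+1}2}$. Each product takes time $n^{O(1)}M^{2+\xi}$. Line 3(c) takes polynomial time for each of at most $M^2$ pairs.

The total time is $n^{O(1)}M_0M^{2+\xi}$ on every input. By (4) and $L=o(\Lambda)$, its logarithm is at most
$$\Big(g(\sigma)+\xi+\frac{(2+\xi)(\nu+\xi)}{(d-1)\sigma^{d-2}}+o(1)\Big)\Lambda .$$
For small $\xi$ and large $n$, this is at most $(\Phi+\eta)\Lambda$. ∎

### 4.2 Proofs of Theorems 4 and 5

Given $h>0$, set $y=\rho h/2$ and $\bar w=(2+\rho/4)h$, and suppose $\bar w\le\tau$. We claim that $(w,h,y)$ is feasible for every $w\in[h,\bar w)$. The first three conditions in (1) are immediate. The fourth holds because
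$$uy=\rho h(\alpha+w/2)\le\rho h(\alpha+w-h/2)=\rho\nu .$$

In both proofs below, $\Phi$ is continuous in $w$ up to $w=\bar w$. By Theorem 3, it suffices to show that its value at $w=\bar w$ is *strictly* smaller than the claimed constant. At $w=\bar w$, direct expansion gives
$$2\nu-\alpha w-\frac{w^2}2=-\frac{\rho\alpha h}4+h^2-\frac{\rho^2h^2}{32}<-\frac{\rho\alpha h}4+h^2 .\tag{5}$$

**Graphs.** Take $h=h_*$, so that $\bar w\le\tau$. Here $\sigma=\tau-w$ and $g(\sigma)=1/2-\alpha-\alpha w-w^2/2$. By (5), at $w=\bar w$,
$$\Phi=g(\sigma)+2\nu<\frac12-\alpha-h_*\Big(\frac{\rho\alpha}4-h_*\Big).$$
This proves Theorem 4.

**Hypergraphs.** Take $h=\rho\alpha\tau/80$ and $w=\bar w$. Then $w\le9h/4\le\min\{\alpha,\tau/2\}$ and $\nu\le2\alpha h$. Put $\theta=(d-2)/(d-1)$, so that $\sigma^{d-2}=(\tau-w)^\theta$. We have $g'(x)=1-\alpha-x^{d-1}$. The substitution $z=1-x^{d-1}$ gives
$$e_d(\alpha)-g(\sigma)=\frac1{d-1}\int_{2\alpha}^{2\alpha+w}\frac{z-\alpha}{(1-z)^\theta}\,dz\ \ge\ \frac{\alpha w+w^2/2}{(d-1)\tau^\theta}.$$
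Also, $(\tau-w)^{-\theta}\le\tau^{-\theta}(1+2w/\tau)$ and $4w\nu\le18\alpha h^2\le9h^2$. Combining these bounds with (5),
$$(d-1)\tau^\theta\big(\Phi-e_d(\alpha)\big)\le2\nu-\alpha w-\frac{w^2}2+\frac{4w\nu}{\tau}<-\frac{\rho\alpha h}4+\frac{10h^2}\tau=-\frac{\rho^2\alpha^2\tau}{640}.$$
Since $1-\theta=1/(d-1)$, this says that $\Phi<E$. The inequality in the statement of Theorem 5 follows from $e_d(\alpha)\le\tau^{1/(d-1)}$. ∎

### 4.3 Proof of Proposition 1

Take $\sigma^{d-1}=\tau+2\delta$ with $0<\delta<\alpha/2$. Step 1 and the first paragraph of Step 2 above apply with $H=Y=0$, because $\sigma^{d-1}<1-\alpha$. So $S^*$ is listed w.h.p.

The set $T=V_0\cap W_{S^*}$ contains $V_0\cap K$ and is independent of $\Gamma_{S^*}[V_0]$. Its expected number of unplanted vertices is at most $n^{2\alpha-2\delta+o(1)}$. Hence (3) holds w.h.p., and Lemma 3 applies. The running time is $n^{O(1)}M_0$, and the claim follows by taking $\delta$ and $\xi$ small. ∎

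## 5. Discussion and Future Work

We have shown that seed search does not give the best leading constant for any polynomial clique size below $\sqrt n$, in graphs or in hypergraphs. We have not determined the optimal constant, and we did not optimize the numerical gains. The algorithm depends on fast matrix multiplication and is not meant to be practical.

Several questions remain. First, our gain vanishes as $\alpha\to0$. It is open whether a planted clique of logarithmic size, or the maximum clique of a random graph, can be found in time $n^{(1/2-c)\log_2n}$. Second, the term $h^2$ in (5) comes from computing entries $(A,B)$ that are never needed. An algorithm that computes only selected entries of a thin product might reduce this loss. Third, for $d\ge3$ our score ignores hyperedges with three or more vertices outside $S$, and using them might give a larger gain.

## Supplement: Proofs of Technical Lemmas

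### A.1 Proof of Lemma 1

A $j$-tuple with exactly $i$ planted coordinates is a clique with probability
$$p^{\binom jd-\binom id}=\prod_{t=i}^{j-1}p^{\binom t{d-1}}.$$
There are at most $\binom jiq^ir^{j-i}$ such tuples. By hypothesis, $rp^{\binom t{d-1}}\ge1$ for all $t\le s-1$. The expected number of cliques is therefore at most
$$\sum_{i=0}^j\binom jiq^i\prod_{t=i}^{j-1}rp^{\binom t{d-1}}\le(1+q)^j\prod_{t=0}^{s-1}rp^{\binom t{d-1}}\le(2qr)^sp^{\binom sd}.\qquad∎$$

### A.2 Proof of Lemma 2

**Step 1 (Expansion).** For a pair $e$ of vertices, put $\chi_e=p^{-1}\mathbf 1\{e\text{ is an edge}\}-1$, and let $\zeta=p^{-1}-1$. If $e\subseteq K$, then $\chi_e=\zeta$. Otherwise $\mathbb E\chi_e=0$ and $\mathbb E\chi_e^2=\zeta$.

The $j$th factor of (2) equals $\prod_{i<j}(1+\chi_{c_ic_j})-1$. Hence
$$f(c_0,\dots,c_Y)=\sum_{F\in\mathcal F}\ \prod_{\{i,j\}\in F}\chi_{c_ic_j},$$
where $\mathcal F$ is the family of graphs on $\{0,\dots,Y\}$ in which every $j\ge1$ has a smaller neighbor. No graph in $\mathcal F$ has an isolated vertex, since $1$ is always adjacent to $0$.

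On a fully planted tuple, $f$ equals $Z=\prod_{j=1}^Y(p^{-j}-1)$. Since $\prod_{j\ge1}(1-2^{-j})>1/4$, we have
$$p^{-2\binom{Y+1}2}\le16Z^2.\tag{6}$$

**Step 2 (Two tuples).** Take $c,c'\in U_0\times\dots\times U_Y$, and expand $\mathbb E f(c)f(c')$ as a sum over $F,F'\in\mathcal F$. A term vanishes if some vertex pair not inside $K$ occurs in it exactly once.

Suppose $c_j\notin K$ and $c_j\ne c'_j$. The sets $U_i$ are disjoint, so $c_j$ does not occur in $c'$. Every $F$ has an edge at $j$, so every term vanishes. The same holds with $c$ and $c'$ exchanged. Thus $\mathbb Ef(c)f(c')=0$ unless $c$ and $c'$ have the same set $J$ of unplanted positions and agree on $J$.

Assume that they do. Let $E_1$ be the set of pairs of positions that meet $J$, and let $E_0$ be the set of all other pairs. A nonzero term has $F\cap E_1=F'\cap E_1$, and its value is
$$\zeta^{|F\cap E_0|+|F'\cap E_0|+|F\cap E_1|}.$$
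Summing over all subsets of $E_0$, $E_0$ and $E_1$ gives
$$0\le\mathbb Ef(c)f(c')\le(1+\zeta)^{2|E_0|+|E_1|}=p^{-2\binom{Y+1}2}\,p^{|E_1|}.$$
Each position of $J$ lies in $Y$ pairs, and each pair contains at most two positions of $J$. So $|E_1|\ge|J|Y/2$, and (6) yields
$$\mathbb Ef(c)f(c')\le16Z^2p^{|J|Y/2}.\tag{7}$$

**Step 3 (Summation).** Fix $c_0=c'_0=v$, and let $I=J\setminus\{0\}$. For a given $I\subseteq\{1,\dots,Y\}$, the number of pairs $(c,c')$ as in Step 2 is
$$\prod_{j\in I}m_j\prod_{j\in\{1,\dots,Y\}\setminus I}\kappa_j^2 .$$

If $v\in K$, the fully planted tuples contribute exactly $\mu$ to $\Psi(v)$. The remaining tuples have $J=I\ne\varnothing$. By (7) and $Yx\le 1$,
$$\mathbb E(\Psi(v)-\mu)^2\le16\mu^2\sum_{I\ne\varnothing}\prod_{j\in I}\frac{m_jp^{Y/2}}{\kappa_j^2}\le16\mu^2\big((1+x)^Y-1\big)\le32\,Yx\,\mu^2 .$$

If $v\notin K$, then $J=I\cup\{0\}$ with $I$ arbitrary. Hence
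$$\mathbb E\Psi(v)^2\le16\mu^2p^{Y/2}(1+x)^Y\le44\,p^{Y/2}\mu^2 .\qquad∎$$

### A.3 Proof of Lemma 3

**Proof of (i).** There are at most $n^{2j}$ sets of size $k$ with exactly $j\ge1$ unplanted vertices. For large $k$, each of them contains at least $j\binom{k-1}{d-1}/d\ge j(k-1)/d$ subsets of size $d$ that are not inside $K$. The expected number of $k$-cliques other than $K$ is therefore at most
$$\sum_{j\ge1}\big(n^22^{-(k-1)/d}\big)^j=o(1).$$

**Proof of (ii).** Condition on a set $T$ that satisfies (3). Put $t=|T|$, $R=T\cap K$ and $\kappa=|R|$. In $\Gamma_S[T]$, an unplanted vertex has degree distributed as $\mathrm{Bin}(t-1,p)$. A planted vertex has degree distributed as $\kappa-1+\mathrm{Bin}(t-\kappa,p)$. For large $n$, the means differ by $(1-p)(\kappa-1)\ge\kappa_0/5$.

By Hoeffding's inequality, a given degree is at least $\kappa_0/10$ away from its mean with probability at most $2\exp(-\kappa_0^2/(50t))$. By (3), $t\le\kappa_0+n^{-\delta}\kappa_0^2$, so
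$$\kappa_0^2/t\ge\tfrac12\min\{\kappa_0,n^\delta\}=n^{\Omega(1)}.$$
A union bound shows that w.h.p. every planted vertex of $T$ has larger degree than every unplanted one. Then $R$ is one of the initial segments tried by Algorithm 1.

It remains to check that $R$ completes to $K$. Clearly $K\subseteq\widehat K$. Let $N=\binom{\kappa_0}{d-1}$. By (3), $\binom{|R|}{d-1}\ge0.9N$ for large $n$. So a vertex $v\in\widehat K\setminus K$ would form an edge with at least $0.9N$ of the $N$ sets in $\binom{V_0\cap K}{d-1}$. This last event does not refer to $R$. By Hoeffding's inequality, the probability that it occurs for some $v\notin K$ is at most $ne^{-0.32N}=o(1)$. Hence $\widehat K=K$ w.h.p. By (i), w.h.p. no other segment produces a different output. ∎
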